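\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\SL}{\operatorname{SL}}

\title[Approximation on Schoen threefolds]{Approximation by rational points on
fiber products of two rational elliptic surfaces of rank eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $X$ be a Schoen Calabi--Yau threefold over $\Q$ whose two factors have
Mordell--Weil rank $8$, lying outside a proper closed subset of the
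$19$-dimensional moduli space. We prove that $X$ satisfies weak weak
approximation away from codimension two. For any finite set of sufficiently
large primes, rational points approximate simultaneously all the local points
that do not reduce to one of the $24$ singular curves of the abelian fibration.
The proof uses genus one fibrations induced by pairs of conic bundles, and
multiplication by profinite integers on their fibers.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the $p$-adic closure of the rational points on the
fiber products $X=R_1\times_{\PP^1}R_2$ of two rational elliptic surfaces. These
threefolds were studied by Schoen in \cite{Sch}. They are simply connected, have
trivial canonical class, and form a complete deformation family of dimension $19$.

For a smooth projective variety $X$ over $\Q$ one may ask, in increasing order of
strength (see \cite[Chapter 3]{Se}), whether:
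\begin{itemize}
\item[a)] $X(\Q)$ is Zariski dense;
\item[b)] $X(\Q)$ is not thin;
\item[c)] $X(\Q)$ is dense in $\prod_{p>p_0}X(\Q_p)$ for some $p_0$.
\end{itemize}
Property c) is \emph{weak weak approximation}. Corvaja and Zannier \cite{CZ2}
showed that b) forces $X$ to be algebraically simply connected, and raised the
question of how far the converse implications hold for such varieties.

Elliptic fibrations give a) and b) for many varieties with trivial canonical
class, possibly after a finite extension, see \cite{BT}, \cite{CZ2}, \cite{De},
\cite{GM}. In the direction of c), the closest work is that of Swinnerton-Dyer
\cite{SD} and Pannekoek \cite{Pa}. They proved $p$-adic density on certain K3
surfaces for particular primes or classes of primes. We know of no earlier result
of this kind for general Schoen threefolds.

Here we treat all large primes simultaneously. Let $X^\circ$ be the smooth locus
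of $X\to\PP^1$, which is the complement of $24$ curves. We prove that, if $X$ is
general and both factors have rank $8$ over $\Q$, then the closure of $X(\Q)$ in
$\prod_{p>p_0}X(\Q_p)$ contains $\prod_{p>p_0}X^\circ(\Z_p)$. This falls short of
c). For each $p$ it leaves out $O(p)$ of the roughly $p^3$ residue classes. We
reach those classes only for one prime at a time, and only outside a sparse set
of primes.

Several ideas in the proof come from earlier work. Fiber products of two conics
were used by Salgado \cite{Sa} to produce rank jumps, and genus one fibrations
induced by conic bundles are studied in \cite{GS}. The division of the argument
modulo $p$ into small, medium and large orbits is that of Bourgain, Gamburd and
Sarnak \cite{BGS} for the Markoff surface. We count small orbits as in Gupta and
Murty \cite{GuM}. For medium orbits we prove an elliptic analogue of the bounds of
\cite{HK} and \cite{CZ1}. Additive reduction is exploited in \cite{SD} and
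\cite{Pa}, and the passage from prime to composite moduli for the Markoff surface
is due to Meiri and Puder \cite{MP}. Unlike in the Markoff case, the automorphisms
at our disposal preserve every fiber of $X\to\PP^1$. We move between fibers by
multiplying by units of $\widehat\Z$.

The plan is the following. Section \ref{sec:main} describes the admissible
threefolds and states the main result, Theorem \ref{thm:main}. Section
\ref{sec:mult} introduces the transformations. Section \ref{sec:step} contains an
estimate for curves in a product of elliptic curves, which is used in Section
\ref{sec:modp} to prove transitivity modulo $p$. In Section \ref{sec:local} we act
at one prime while fixing most points at the smaller ones. Section \ref{sec:proof}
concludes.

\section*{Basic definitions}

\begin{definition}
Let $\pi_i:R_i\to\PP^1$, $i=1,2$, be rational elliptic surfaces over $\Q$. We say
that $X=R_1\times_{\PP^1}R_2$ is a \emph{split Schoen threefold} if each $\pi_i$
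has twelve nodal fibers, the $24$ singular values are distinct, and all the
sections are defined over $\Q$.
\end{definition}

The Mordell--Weil lattice $\Lambda_i$ of $R_i$ is then $E_8$, and
$\Lambda=\Lambda_1\times\Lambda_2$ acts on $X$ by translations. We denote by
$E_{i,t}$ the smooth locus of $\pi_i^{-1}(t)$, by $\pi:X\to\PP^1$ the projection,
and by $X^\circ$ the smooth locus of $\pi$. The fibers of $X^\circ$ are the groups
$A_t=E_{1,t}\times E_{2,t}$.

Two $8$-tuples of points of the plane, together with an isomorphism between their
pencils of cubics, determine such a threefold. Thus marked split Schoen threefolds
are parametrized by a rational variety $\mathcal M$ over $\Q$ of dimension
$8+8+3=19$.

All primes at which we localize are larger than a constant $p_0=p_0(X)$, which
will be enlarged finitely many times. In particular $X$ has good reduction, and
$X(\Q_p)=X(\Z_p)$ is the union of the \emph{residue discs} of the points of
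$X(\F_p)$. We give it the probability measure defined by a nowhere vanishing
$3$-form.

\section{The conic bundles and admissible threefolds}\label{sec:main}

Let $P\in\Lambda_1$ have height $4$, so that $P$ meets the zero section $O$ once.
The pencil $|O+P|$ is a conic bundle $\lambda:R_1\to\PP^1$, and $(\lambda,\pi_1)$
is a double cover of $\PP^1\times\PP^1$ branched along a smooth curve of bidegree
$(4,2)$. Doing the same on $R_2$, we write $X$ as
\begin{equation}\label{eq:X}
y^2=q_\lambda(t),\qquad z^2=q'_\mu(t).
\end{equation}
Here $q_\lambda$ and $q'_\mu$ are nonzero binary quadratic forms in $t$, with
coefficients of degree $4$ in $\lambda$ and $\mu$ respectively. Eight of the
$q_\lambda$ and eight of the $q'_\mu$ are \emph{degenerate}, i.e., have a double
root.

Let $\mathcal F$ be the finite set of maps
$f=(\lambda,\mu):X\to\PP^1\times\PP^1$ so obtained. A fiber $C$ of $f$ is an
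intersection of two quadrics in $\PP^3$. It is smooth if and only if
$q_\lambda q'_\mu$ has four distinct roots. Let $\iota_1$ and $\iota_2$ change the
signs of $y$ and $z$ respectively. On a smooth $C$ each of them has four fixed
points, and $\iota_1\iota_2$ is the translation by a point $\tau\in\Jac(C)$ of
order $2$. For $n\equiv1\bmod4$ we put
\begin{equation}\label{eq:mult}
[n]x=x+\tfrac{n-1}{2}\,(x-\iota_jx).
\end{equation}
This does not depend on $j$. It is the multiplication by $n$ if a fixed point of
$\iota_j$ is taken as origin.

For $t\ne t'$ let $Z_{t,t'}$ be the set of $x\in A_t$ which lie on a smooth fiber
of $f$ and satisfy $\pi([-3]x)=t'$. It maps to $A_t\times A_{t'}$ by
$x\mapsto(x,[-3]x)$.

In the following assumption, $N_0>32$ is an absolute constant which is fixed in
the proof of Proposition \ref{prop:middle}.

\begin{ass}\label{ass}
Let $X$ be a split Schoen threefold such that, for every $f\in\mathcal F$, the
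following hold over $\mathbb C$:
\begin{itemize}
\item[i)] The double roots of the eight degenerate $q_\lambda$ are distinct, and
so are those of the $q'_\mu$. The set formed by the former and by the singular
values of $\pi_1$ is disjoint from the analogous set for $\pi_2$.
\item[ii)] If the conic over $\lambda$ contains the node of a fiber of $\pi_1$,
then $q_\lambda$ is not proportional to any $q'_\mu$, and symmetrically.
\item[iii)] For all $t$ and $i$, the image of $12\Lambda_i$ in $E_{i,t}$ has at
least $N_0$ elements.
\item[iv)] For general $(t,t')$, the set $Z_{t,t'}$ is an irreducible curve, the
first homology of its smooth projective model maps onto
$H_1(A_t\times A_{t'},\Z)$, and the local monodromies of $\Jac(C)[3]$ around its
punctures generate $\SL_2(\F_3)$.
\end{itemize}
\end{ass}

Conditions i)--iii) persist modulo every $p>p_0$.

\begin{theorem}\label{thm:main}
Assumption \ref{ass} holds on a dense Zariski open subset of $\mathcal M$. If $X$
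satisfies it, there is $p_0$ such that, for every finite set $S$ of primes larger
than $p_0$, the closure of $X(\Q)$ in $\prod_{p\in S}X(\Q_p)$ contains
$\prod_{p\in S}X^\circ(\Z_p)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ be as in Assumption \ref{ass}. Then:
\begin{itemize}
\item[i)] The closure of $X(\Q)$ in $\prod_{p>p_0}X(\Q_p)$ has positive measure.
\item[ii)] $X(\Q)$ is dense in $\prod_{p\in\mathcal P}X(\Q_p)$, where $\mathcal P$
is the set of $p>p_0$ such that no singular value of $\pi$ is rational over
$\F_p$.
\item[iii)] $X(\Q)$ is dense in $X(\Q_p)$ for every $p>p_0$ such that the interval
$[p+1-2\sqrt p,\,p+1+2\sqrt p]$ contains no power of $2$.
\end{itemize}
\end{corollary}

The first assertion of the theorem is the next proposition. The rest is proved in
Section \ref{sec:proof}.

\begin{proposition}\label{prop:general}
A general point of $\mathcal M$ satisfies Assumption \ref{ass}.
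\end{proposition}

\proof
For general $q$, the quartic curve $\lambda\mapsto q_\lambda$ meets the conic of
degenerate forms in eight distinct points. The rest of i), and ii), are obtained
by composing $\pi_2$ with a general automorphism of $\PP^1$. If iii) fails, the
nine base points of one of the pencils differ by torsion points of bounded order
on some member. Such configurations depend on at most one modulus out of eight.

For iv) we may take $(t,t')=(0,\infty)$ and $(q,q')$ general. We use the following
fact. If two covers $D_1,D_2\to\PP^1$ have at most one common branch point, then
$D_1\times_{\PP^1}D_2$ is irreducible and the homology of its normalization maps
onto $H_1(D_1)\oplus H_1(D_2)$. Indeed, connected \'etale covers of $D_1$ and
$D_2$ are linearly disjoint over $\PP^1$, because $\mathbb A^1$ is simply
connected.

Write
$$q_\lambda(t)=q_\lambda(0)\big((1+at)^2+2\alpha t^2\big),\qquad
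q'_\mu(t)=q'_\mu(0)\big((1+bt)^2+2\beta t^2\big).$$
Let $x$ be the point $(y_0,z_0)$ of $C$ over $t=0$. Then $[-3]x$ is the residual
intersection of $C$ with its osculating plane at $x$, which is
$$\beta(y/y_0-1-at)=\alpha(z/z_0-1-bt).$$
A point $(y_\infty,z_\infty)$ over $t=\infty$ satisfies
$(y_\infty/y_0)^2-a^2=2\alpha$ and $(z_\infty/z_0)^2-b^2=2\beta$. So it lies on
this plane if and only if
$$\varphi_1:=a+y_\infty/y_0\quad\text{equals}\quad\varphi_2:=b+z_\infty/z_0 .$$
Here $\varphi_i$ is a function on $D_i=E_{i,0}\times_{\PP^1}E_{i,\infty}$, the
fiber product being taken over the base of the conic bundle. Thus $Z_{0,\infty}$
is birational to the fiber product of $\varphi_1$ and $\varphi_2$. The zeros of
$\varphi_1$ are simple, since $\varphi_1\cdot(y_\infty/y_0-a)=2\alpha$. Replacing
$t$ by $ct$ in $q$ multiplies $\varphi_1$ by $c$. Hence in general $\infty$ is the
only common branch point of $\varphi_1$ and $\varphi_2$. The fact above, applied
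to $D_1$, to $D_2$ and to $Z_{0,\infty}$, gives the first two assertions of iv).

Now let $(q,q')$ vary. The total space of the curves $Z_{0,\infty}$ is birational
to an affine bundle over the space with coordinates
$(\lambda,\mu,y_0,z_0,\alpha,\beta,\varphi)$, where $a=\varphi/2-\alpha/\varphi$
and $b=\varphi/2-\beta/\varphi$. The curve $C/\langle\tau\rangle$ is
$$w^2=\big((s+a)^2+2\alpha\big)\big((s+b)^2+2\beta\big),\qquad s=1/t.$$
Up to translation of $s$, the triples $(\alpha,\beta,\varphi)$ parametrize
birationally all pairs of monic quadratic polynomials. So the monodromy over the
total space contains $\Gamma(2)$, and modulo $3$ it is $\SL_2(\F_3)$. The
monodromy around the divisor $\alpha=0$ is a nontrivial transvection modulo $3$.
This divisor dominates the space of pairs $(q,q')$, so it meets the general
$Z_{0,\infty}$ transversally. The local monodromies on that curve generate a
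normal subgroup of $\SL_2(\F_3)$ containing a transvection, hence the whole group.
\endproof

\section{Multiplication by profinite integers}\label{sec:mult}

Let $U=\{u\in\widehat\Z^\times:u\equiv1\bmod4\}$ and $f\in\mathcal F$. If $C$ is a
smooth fiber of $f$ over $\Q_p$, the group $\Jac(C)(\Q_p)$ is profinite. So
\eqref{eq:mult} defines $[u]$ on $C(\Q_p)$ for every $u\in U$, as a locally
uniform limit of maps $[n]$. This is an action of $U$ by homeomorphisms on the
union of the smooth fibers in $X(\Q_p)$. It preserves the measure, since it
preserves the Haar measure of each fiber.

Let $G$ be the free product of
$(\Lambda_1\rtimes\{\pm1\})\times(\Lambda_2\rtimes\{\pm1\})$ and of one copy of
$U$ for each $f\in\mathcal F$. A word $g\in G$ defines, for every $p$, a measure
preserving homeomorphism between open subsets of $X(\Q_p)$ of full measure. We let
it act diagonally on products over several primes. A set $W$ is \emph{invariant}
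if $gx\in W$ whenever $x\in W$ and $g$ is defined at $x$.

\begin{definition}
A point of $X(\F_p)$ is \emph{regular} for $f$ if it is a smooth point of its
fiber, and the forms $q_\lambda,q'_\mu$ are neither proportional nor both
degenerate.
\end{definition}

The fiber through a regular point is either integral, or the union of two conics
which are both preserved by one of the $\iota_j$. For this $j$, the divisor
$x-\iota_jx$ has degree $0$ on every component. If a line bundle $L$ has degree
$0$ on every component, then $L(x)$ has a unique section up to scalars, and it
vanishes at one smooth point of the component of $x$. Hence $[n]$ extends to a
morphism near a regular point, which is \'etale if $p\nmid n$. Passing to the
limit, $[u]$ extends to a bijection from the residue disc of a regular point onto
that of another regular point. Modulo any given power of $p$ it agrees with an
\'etale morphism, so it has a differential modulo $p$.

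We say that a word \emph{carries} $x\in X(\F_p)$ to $x'$ if each of its letters
$[u]$ is applied at a regular point, and the final point is $x'$.

\begin{proposition}\label{prop:neron}
The set $X^\circ(\Z_p)$ is invariant.
\end{proposition}

\proof
It suffices to show that every $[u]$ preserves the complement. Let
$\bar x=(\nu,x_2)\in X(\F_p)$, where $\nu$ is the node of $\pi_1^{-1}(t)$. Then
$y=0$ at $\bar x$, and $t$ is a simple root of $q_\lambda$ because $R_1$ is
smooth. By Assumption \ref{ass} ii), the two forms are not proportional.

If $z\ne0$, then $\bar x$ is regular and fixed by $\iota_1$, hence by $[u]$. If
$z=0$, then $t$ is also a simple root of $q'_\mu$, by i). In this case $\bar x$ is
the only point of its fiber which is not regular. Since $[u]$ and $[u^{-1}]$
preserve the discs of regular points, $[u]$ preserves the disc of $\bar x$.
\endproof

\begin{proposition}\label{prop:interior}
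The closure $Z_S$ of $X(\Q)$ in $\prod_{p\in S}X(\Q_p)$ is invariant, and it
contains a nonempty open subset of $\prod_{p\in S}X^\circ(\Z_p)$.
\end{proposition}

\proof
Invariance holds because the automorphisms and the maps $[n]$ are defined over
$\Q$. Choose nonzero $\sigma_i\in\Lambda_i$, and small discs
$V_p\subset\PP^1(\Q_p)$ of nonsingular values on which both $\sigma_i(t)$ have
infinite order. After replacing $\sigma_i$ by a multiple, we may assume that
$\sigma_i(t)$ lies in a pro-$p$ group for $t\in V_p$. The map
$(t,n_1,n_2)\mapsto(n_1\sigma_1(t),n_2\sigma_2(t))$ from $V_p\times\Z_p^2$ to
$X^\circ(\Z_p)$ is open. The product of its images lies in $Z_S$, by weak
approximation on $\PP^1$ and the Chinese remainder theorem.
\endproof

\section{Curves and finite subgroups in a product of elliptic curves}
\label{sec:step}

In this section the implied constants are absolute. The auxiliary function below
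is constructed by Stepanov's method, as in \cite{HK}. The main point is to show
that it does not vanish on the curve.

\begin{proposition}\label{prop:step}
Let $E_1,E_2$ be elliptic curves over $\overline\F_p$, let
$H_i\subset E_i(\overline\F_p)$ be subgroups of finite order $N_i$, and put
$M=N_1N_2$. Let $Z\subset E_1\times E_2$ be an integral curve, of degree at most
$d$ over each factor, which is not a translate of an elliptic curve. Then every
coset of $H_1\times H_2$ contains $O\big(d^3(M^{1/3}+M/p)\big)$ points of $Z$.
\end{proposition}

\proof
We may assume that the coset is $H_1\times H_2$, that $N_1\le N_2$ and that $d<p$.
For a small absolute $\epsilon>0$, put
$$D=\lfloor\epsilon d^{-4}\min(M^{1/3},p^2/M)\rfloor .$$
The trivial bound $dN_1$ suffices if $D=0$ or if $N_1\le\sqrt{M/D}$. Otherwise put
$$B_0=5d^2D,\qquad B_i=\lceil3\sqrt{DM}/N_i\rceil\le4\sqrt{DM}/N_i\quad(i=1,2).$$
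If $\epsilon$ is small enough, then
\begin{equation}\label{eq:par}
3B_0B_2<N_1,\quad 2dB_0<N_1,\quad 2B_1B_2<p,\quad B_0+8d\sqrt{DM}<p.
\end{equation}

Let $\widetilde Z$ be the normalization of $Z$. Its canonical divisor $K$ has
degree at most $Z^2\le2d^2$. Let $E_i'=E_i/H_i$, and let
$v_i:\widetilde Z\to E_i'$ be the induced maps. They are separable, of degree
between $N_i$ and $dN_i$. Let $\partial_i$ be a nonzero invariant vector field on
$E_i'$, let $\omega_i$ be the pull-back by $v_i$ of the dual form, and let
$\theta$ be the rational vector field on $\widetilde Z$ dual to $\omega_1$. On
$V=\widetilde Z\times E_1'\times E_2'$, the vector field
$$\delta=\theta+\partial_1+(\omega_2/\omega_1)\partial_2$$
commutes with the $\partial_i$ and is tangent to the graph $\Gamma$ of
$(v_1,v_2)$.

Fix $Q_0\in\widetilde Z$ and nonzero points $Q_i\in E_i'$. Let $L$ be the divisor
$B_0Q_0+B_1Q_1+B_2Q_2$ on $V$. Then $h^0(L)\ge\frac12B_0B_1B_2>2B_0D$, and
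$L\cdot\Gamma\le B_0+8d\sqrt{DM}$. Put $W=Q_0+2\operatorname{div}(\omega_1)$, a
divisor of degree at most $5d^2$. For $F\in H^0(L)$ and $j<D$, the restriction of
$\delta^jF$ to $\widetilde Z\times\{(0,0)\}$ lies in $H^0(B_0Q_0+jW)$, which has
dimension at most $2B_0$. So there is $F\ne0$ for which all these restrictions
vanish.

Since $D<p$, the function $F|_\Gamma$ vanishes to order at least $D$ at each point
outside $W$ where $v_1=v_2=0$. If $F|_\Gamma\ne0$, the total number of points with
$v_1=v_2=0$ is at most $5d^2+L\cdot\Gamma/D$, which is the required bound.

Suppose then that $\Gamma$ lies on a prime component $Y$ of the member of $|L|$
defined by $F$. Let $h$ be the class of a fiber of $V\to E_1'$. The Hodge index
theorem on $\widetilde Z\times E_2'$ gives $Y^2\cdot h\le2B_0B_2$. Hence
$$Y^2\cdot h\le Y\cdot(Y+K)\cdot h\le3B_0B_2<N_1\le\Gamma\cdot h .$$
It follows that a section of $\mathcal O_Y(Y)$ or of $\mathcal O_Y(Y+K)$ which
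vanishes on $\Gamma$ is zero.

Let $e$ be a local equation of $Y$. The section $\omega_1\delta e$ of
$\mathcal O_Y(Y+K)$ vanishes on $\Gamma$, so $\delta e=ke$ near the generic point
of $\Gamma$, with $k$ regular. The sections $s_i=\partial_ie$ of $\mathcal O_Y(Y)$
then satisfy $\delta s_i=ks_i$ on $Y$. If $s_2|_\Gamma\ne0$, the function
$s_1/s_2$ on $\Gamma$ therefore has zero derivative. Its degree is at most
$Y\cdot\Gamma$, and $Y\cdot\Gamma\le L\cdot\Gamma<p$ because the translates of
$\Gamma$ cover $V$. So it is constant. In either case, some nonzero constant
combination $\partial$ of $\partial_1$ and $\partial_2$ satisfies $\partial e=0$
on $\Gamma$, and hence on $Y$.

The general fiber of $Y\to\widetilde Z$ is reduced, since $B_1,B_2<p$. Each of its
components $Y_0$ is thus tangent to $\partial$. The difference map
$Y_0\times Y_0\to E_1'\times E_2'$ has degree $Y_0^2\le2B_1B_2<p$, and its
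differential has rank at most one. So $Y_0^2=0$, and $Y_0$ is a translate of an
elliptic curve. There are finitely many elliptic subgroups of bounded degree.
Hence $Y$ is invariant under one of them, say $E$, and $Y=\Gamma+E$.

Let $T$ be the pull-back of $E$ to $E_1\times E_2$, and let $H$ be the sum of the
two fiber classes. Then $T\cdot H\ge N_1$, and $Z\cdot T$ is the degree of $Y$ on
the curves $\widetilde Z\times\{\mathrm{pt}\}$, so that $Z\cdot T\le B_0$. The
Hodge index theorem gives $(T\cdot H)Z^2\le2(Z\cdot T)(Z\cdot H)$. Since
$Z^2\ge2$, we obtain $N_1\le2dB_0$, contrary to \eqref{eq:par}.
\endproof

\section{The orbits modulo $p$}\label{sec:modp}

We fix $f\in\mathcal F$ and work over $\F_p$. By a \emph{class} we mean an
equivalence class of $X^\circ(\F_p)$ for the relation generated by the
translations in $12\Lambda$, and by $x\mapsto[u]x$ for $u\in U$ and $x$ on a
smooth fiber of $f$. Let $H_t=H_{1,t}\times H_{2,t}$ be the image of $12\Lambda$
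in $A_t(\F_p)$. In the next three propositions the implied constants are absolute.

\begin{proposition}\label{prop:count}
The number of $t$ with $|H_t|\le M$ is $O(M^{5/8})$.
\end{proposition}

\proof
For such $t$, one of the $H_{i,t}$ has order at most $N=\sqrt M$. By the box
principle, some nonzero $\sigma\in12\Lambda_i$, whose coordinates in a fixed basis
have absolute value at most $N^{1/8}$, vanishes at $t$. There are $O(N)$ such
sections. Each has height $O(N^{1/4})$, hence $O(N^{1/4})$ zeros.
\endproof

Let $h_n=\pi\circ[n]$, where $n\equiv1\bmod4$ and $1<|n|\le(\log p)^2$. Consider a
curve $\{x_1\}\times E_{2,t}$ or $E_{1,t}\times\{x_2\}$ whose general point $x$
lies on a smooth fiber $C$. On it, $h_n$ has degree $O(n^2)$. Indeed, a
Weierstrass equation of $(C,x)$ and the point $\iota_2x$ have bounded degree along
this curve, and one applies the division polynomials.

\begin{proposition}\label{prop:hn}
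\begin{itemize}
\item[i)] If $\pi_2^{-1}(t)$ is smooth then, for all $x_1\in E_{1,t}$ with at most
$32$ exceptions, all the $h_n$ are non-constant on $\{x_1\}\times E_{2,t}$. The
same holds with the factors exchanged.
\item[ii)] If both fibers are smooth, the level sets of $h_n$ on $A_t$ contain in
total at most $|n|^{O(1)}$ translates of elliptic curves.
\end{itemize}
\end{proposition}

\proof
i) By Assumption \ref{ass} i), one of the four points of $E_{2,t}$ with $z=0$, say
$x_2^0$, has a non-degenerate form $q'_\mu$. Excluding at most $16$ values of
$\lambda$, the fiber of $f$ through $(x_1,x_2^0)$ is smooth. This point is fixed
by $[n]$. So if $h_n$ were constant on $\{x_1\}\times E_{2,t}$, its value would be
$t$, and $[n]x$ would lie in the orbit of $x$ under
$\langle\iota_1,\iota_2\rangle$. Then $\xi=x-\iota_2x$ would be killed by $n-1$ or
by $n+1$ along the whole curve. But $\xi$ vanishes at $x_2^0$ without vanishing
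identically. This is impossible, because torsion of order prime to $p$ is \'etale.

ii) The function $h_n$ on $A_t$ is non-constant. It equals $t$ on
$E_{1,t}\times\{x_2^0\}$, and on an analogous curve $\{x_1^0\}\times E_{2,t}$. For
any elliptic subgroup $E$, one of these two curves dominates $A_t/E$. Hence $h_n$
is non-constant on the general translate of $E$.

Only subgroups $E$ of degree $O(n^2)$ can occur in level sets. There are
$|n|^{O(1)}$ of them, since $A_t$ has Picard number at most $6$. On the general
translate of such an $E$, the degree of $h_n$ is less than $p$. So the derivative
of $h_n$ along $E$ is not identically zero. Its numerator has degree $O(n^2)$, and
it vanishes on every translate of $E$ contained in a level set.
\endproof

\begin{proposition}\label{prop:middle}
Every class $\mathcal O$ satisfies $|\pi(\mathcal O)|\gg p/(\log p)^{O(1)}$.
\end{proposition}

\proof
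Put $K=|\pi(\mathcal O)|$ and $\mathcal L=\log(8K)$. Let $x\in\mathcal O$ lie on a
smooth fiber $C$, and let $m$ be the order of $x-\iota_2x$. The $U$-orbit of $x$
has at least $\phi(m)/2$ points, where $\phi$ is Euler's function, and $\pi$ has
degree $4$ on $C$. So $\phi(m)\le8K$. Hence there is an odd prime
$r\ll\mathcal L$ which does not divide $m$. Let $n=\pm r\equiv1\bmod4$. Some
$u\in U$ is congruent to $n$ modulo $4m$, so $[n]x\in\mathcal O$. Thus
$h_n(x)\in\pi(\mathcal O)$ for some $n$ with $1<|n|\ll\mathcal L$.

Let $t\in\pi(\mathcal O)$, so that $\mathcal O$ contains a coset of $H_t$. Suppose
that $\pi_2^{-1}(t)$ is smooth. Since $|H_{1,t}|>32$, we can choose in this coset
a first coordinate $x_1$ as in Proposition \ref{prop:hn} i). Only $O(1)$ points of
$\{x_1\}\times E_{2,t}$ lie on singular fibers of $f$. Counting the others by the
values of the $h_n$, we get
\begin{equation}\label{eq:line}
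N_0\le|H_{2,t}|\ll K\mathcal L^{O(1)}.
\end{equation}
The same holds with the factors exchanged, and at least one of the two fibers is
smooth. So by choosing $N_0$ large we can make $K$ exceed any given absolute
constant.

By Proposition \ref{prop:count}, there is then a nonsingular $t\in\pi(\mathcal O)$
with $M=|H_t|\gg K^{8/5}$. By \eqref{eq:line} and Proposition \ref{prop:hn} ii),
only $O(K\mathcal L^{O(1)})$ points of the coset lie on singular fibers of $f$ or
on elliptic components of level sets. To the remaining components of the level
sets with values in $\pi(\mathcal O)$ we apply Proposition \ref{prop:step}. This
gives $M\ll K\mathcal L^{O(1)}(M^{1/3}+M/p)$, whence
$$\min(K^{16/15},p)\ll K\mathcal L^{O(1)}.$$
We fix $N_0$ so large that the inequality fails for $K^{16/15}$. It must then hold
for $p$.
\endproof

From now on the implied constants may depend on $X$.

\begin{proposition}\label{prop:trans}
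The set $X^\circ(\F_p)$ is a single class.
\end{proposition}

\proof
Let $Z'$ be the smooth projective model of a geometric component of the cover of
$Z_{t,t'}$ which trivializes $\Jac(C)[3]$. By Assumption \ref{ass} iv), for
general complex $(t,t')$ this cover has no nontrivial unramified subcover. So
$H_1(Z')$ maps onto $H_1(A_t\times A_{t'})$. Equivalently,
$(A_t\times A_{t'})^\vee\to\Jac(Z')$ is a closed embedding. This property, and the
monodromy group, persist modulo $p$ for $(t,t')$ outside a fixed curve
$\Delta_0\subset\PP^1\times\PP^1$. For such $(t,t')$, the Lang cover of
$A_t\times A_{t'}$ remains connected over $Z'$.

Let $Z^*$ be the set of $x\in Z_{t,t'}(\F_p)$ such that $3\nmid|\Jac(C)(\F_p)|$.
In each coset of $\SL_2(\F_3)$ in $\operatorname{GL}_2(\F_3)$, at least half of
the elements do not have the eigenvalue $1$. Weil's theorem on Artin $L$-functions
of curves therefore gives
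\begin{equation}\label{eq:weil}
|Z^*|\ge p/3,\qquad\sum_{x\in Z^*}\chi(x)\chi'([-3]x)=O(\sqrt p)
\end{equation}
for all characters $\chi$ of $A_t(\F_p)$ and $\chi'$ of $A_{t'}(\F_p)$ which are
not both trivial. For $x\in Z^*$, the points $x$ and $[-3]x$ lie in the same
class.

Call $t$ \emph{good} if it is nonsingular, $\{t\}\times\PP^1\not\subset\Delta_0$,
and the index of $H_t$ in $A_t(\F_p)$ is at most $I=p^{9/20}$. By Proposition
\ref{prop:count}, all but $O(p^{31/32})$ values are good. By Proposition
\ref{prop:middle}, every class $\mathcal O$ meets a good fiber.

Let $\alpha_t$ be the density of $\mathcal O$ in $A_t(\F_p)$. For good $t$, the
indicator function of $\mathcal O$ on this group has at most $I$ nonzero Fourier
coefficients. By Parseval's identity, their absolute values have sum at most
$\sqrt{I\alpha_t}$. Choose a good $t$ with $\alpha_t$ maximal, so that
$\alpha_t\ge1/I$. Let $t'$ be good, with $(t,t')\notin\Delta_0$. No $x\in Z^*$ has
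$x\in\mathcal O$ and $[-3]x\notin\mathcal O$. Expanding this statement in
characters and using \eqref{eq:weil}, we get
$$p\,\alpha_t(1-\alpha_{t'})\ll\sqrt p\,\sqrt{I\alpha_t}\,
\big(1+\sqrt{I\alpha_{t'}}\big)\ll\sqrt p\,I\alpha_t .$$
So $1-\alpha_{t'}\ll p^{-1/20}$. Thus every class contains more than half of each
good fiber, with $O(1)$ exceptions, and there cannot be two classes.
\endproof

\section{Transformations concentrated at one prime}\label{sec:local}

We fix $p$, and regard $\Z_p^\times$ as the subgroup of $U$ whose other components
are $1$.

\begin{proposition}\label{prop:small}
There is a constant $e=e(X)$ with the following property. Let
$\varepsilon=e\,2^{1-p/e}$, let $f\in\mathcal F$ and let $\ell$ be a prime with
$p_0<\ell<p$. Then $\Z_p^\times$ acts trivially on an open subset of $X(\Q_\ell)$
of measure at least $1-\varepsilon$.
\end{proposition}

\proof
The action on $C(\Q_\ell)$ is trivial unless $\Jac(C)(\Q_\ell)$ has a point of
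order $p$. If $\Jac(C)$ has good reduction, the order of the reduced group is
even, because of $\tau$, and less than $2p$. So it is prime to $p$. In the other
cases the identity component of the reduction has $\ell$ or $\ell\pm1$ points, and
the component group has order at most $\max(4,-v_\ell(j))$. Thus the action is
trivial on the open set $v_\ell(\Delta\circ f)<p$, where $\Delta$ is the
discriminant of the fibration.

Let $e$ bound the multiplicity of $\Delta\circ f$ at every point of every
reduction of $X$. By Weierstrass preparation, the set
$v_\ell(\Delta\circ f)\ge p$ has relative measure at most $e\,\ell^{1-p/e}$ in
each residue disc.
\endproof

We call a word \emph{$k$-small} if, for every prime $\ell$ with $p_0<\ell<p$, it
is the identity on an open subset of $X(\Q_\ell)$ of measure at least
$1-k\varepsilon$. This property is stable under inversion and conjugation, and $k$
is additive under products.

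\begin{proposition}\label{prop:additive}
Some $f\in\mathcal F$ has a fiber modulo $p$ which contains an affine line $\LL$
of regular points with the following properties:
\begin{itemize}
\item[i)] $\LL^*=\LL(\F_p)\setminus\{0\}$ lies in $X^\circ$, and
$|\pi(\LL^*)|=(p-1)/2$.
\item[ii)] On each fiber over $\Z_p$ which lifts this one, the points reducing to
$\LL$ have a coordinate in $\Z_p$ in which $[u]$ is the multiplication by the
$p$-component of $u$.
\end{itemize}
\end{proposition}

\proof
Fix a conic bundle $|O+P|$ on $R_1$, and let the two components of $O+P$ meet over
$t_0$. The curve $E=E_{2,t_0}$ is elliptic. The kernel of
$\Lambda_2/2\Lambda_2\to E(\F_p)/2E(\F_p)$ has dimension at least $6$, so it
contains a nonzero isotropic vector. Every such vector of $E_8/2E_8$ is
represented by a section $P'$ of height $4$. For the conic bundle $|O+P'|$, the
involution $\iota_2$ is $x\mapsto P'-x$, so it has a fixed point in $E(\F_p)$.
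Hence some form $q'_\mu$ over $\F_p$ vanishes at $t_0$. It is non-degenerate by
Assumption \ref{ass} i).

The fiber determined by $O+P$ and by this $\mu$ consists of two tangent conics
over $\F_p$. Let $\LL$ be one of them with the point of tangency removed. We take
as origin the other fixed point of $\iota_2$. On $\LL^*$ we have $yz\ne0$, and
$\pi$ is two to one. This proves i).

On a lift of the fiber, send the second root of $q'_\mu$ to $t=\infty$ and
eliminate $t$. The curve becomes $y^2=z^4+\alpha z^2+\beta$, with
$\alpha,\beta\in p\Z_p$. The points reducing to $\LL$ form a group, parametrized
by $w=1/z\in\Z_p$, with invariant differential
$(1+\alpha w^2+\beta w^4)^{-1/2}dw$. For $p\ge7$ the integral of this differential
converges on the closed unit disc and is congruent to $w$ modulo $p$. So it is an
isomorphism of this group onto $\Z_p$.
\endproof

We fix such $f$ and $\LL$, and a point $a_0\in\LL^*$. Let $\Lambda(t)$ be the
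kernel of $\Lambda\to A_t(\F_p)$.

\begin{proposition}\label{prop:twelve}
We have $12\Lambda\subset\sum_{t\in\pi(\LL^*)}\Lambda(t)$.
\end{proposition}

\proof
The quotient of $\Lambda$ by this sum is the product of a quotient of $\Lambda_1$
and a quotient of $\Lambda_2$. Let $N$ be the exponent of the $i$-th factor. Then
$E_{i,t}(\F_p)$ has a point of order $N$ for at least $p/2-O(1)$ nonsingular
values of $t$.

There are $O(\sqrt p\,(\log p)^2)$ isomorphism classes of elliptic curves over
$\F_p$ with a given number of points \cite[Section 1]{Le}, and the $j$-map of
$R_i$ has degree $12$. If $N>p^{1/10}$, only $O(p^{2/5})$ group orders are
divisible by $N$, and this leaves too few values of $t$. So $N\le p^{1/10}$.

The monodromy group of $R_i$ over $\mathbb C$ is $\SL_2(\Z)$ \cite{Mo}. By
specialization of the tame fundamental group, the curve of points of exact order
$N$ on $R_i$ is geometrically irreducible modulo $p$. Its genus is $O(N^2)$, so it
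has $p+O(p^{7/10})$ rational points. It also has at least $\phi(N)(p/2-O(1))$ of
them. Hence $\phi(N)\le2$, and $N$ divides $12$.
\endproof

\begin{proposition}\label{prop:discs}
Every $x\in X^\circ(\F_p)$ is carried to $a_0$ by a $2p^4$-small word.
\end{proposition}

\proof
Write $x\sim_kx'$ if a $k$-small word carries $x$ to $x'$. By conjugation, this
relation is preserved by translations, and by $[u]$ if both points are regular. By
Proposition \ref{prop:additive}, $a\sim_1a_0$ for all $a\in\LL^*$.

If $a\in\LL^*$ and $\sigma\in\Lambda(\pi(a))$, then
$\sigma a_0\sim_1\sigma a=a\sim_1a_0$. By Proposition \ref{prop:twelve}, it
follows that $\sigma a_0\sim_pa_0$ for all $\sigma\in12\Lambda$.

Now suppose that $x\sim_ka_0$. Then $\sigma x\sim_{k+p}a_0$ for
$\sigma\in12\Lambda$. If $x$ lies on a smooth fiber of $f$, then also
$[u]x\sim_k[u]a_0\sim_1a_0$ for $u\in U$. By Proposition \ref{prop:trans}, every
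point is reached from $a_0$ in at most $|X(\F_p)|\le2p^3$ such steps.
\endproof

\begin{proposition}\label{prop:inside}
There are words $g_1,g_2,g_3$ carrying $a_0$ to itself such that the group
generated by the $g_i(1+p\Z_p)g_i^{-1}$ has all its orbits dense in the residue
disc of $a_0$.
\end{proposition}

\proof
We first show that the differentials of the words which carry a point
$x\in X^\circ(\F_p)$ to itself act irreducibly on its tangent space. By
Proposition \ref{prop:trans}, it suffices to check this at one point.

Take $x=(\sigma_1(t),\sigma_2(t))$ with $\sigma_i\in\Lambda_i$. Let $e_0$ be
tangent to the section $(\sigma_1,\sigma_2)$, and let $e_i$ be tangent to
$E_{i,t}$. The involution $x_i\mapsto2\sigma_i-x_i$ changes the sign of $e_i$ and
fixes the other two vectors. So every invariant subspace is spanned by some of
$e_0,e_1,e_2$.

After translating by $-\sigma_1$, the plane $\langle e_0,e_2\rangle$ is tangent to
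the surface $O\times_{\PP^1}R_2\simeq R_2$. This surface lies over the degenerate
conic $O+P$, and is preserved by $[u]$. The general fiber of $f$ on it is a conic
from which the two points over $t_0$ are removed. This is a torsor under a
one-dimensional torus, so we may view $\xi=x-\iota_2x$, \'etale locally, as a
function with values in $\mathbb G_m$. The element $u=-1\in\Z_p^\times$ fixes the
$\F_p$-points of these torsors, because the torus has $p\pm1$ points. It preserves
$d\mu$ and changes the sign of $d\xi/\xi$. So the eigenlines of its differential
on the tangent plane are $\ker d\mu$ and $\ker d\xi$.

The rational functions $\mu$ and $\xi+\xi^{-1}$ on $R_2$ are defined over $\Q$,
and they are non-constant on the general fiber of $\pi_2$. Each is constant on
only finitely many sections, since the members of a pencil contain only finitely
many curves of negative self-intersection. Choose $\sigma_2$ outside these finite
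sets, for all $f\in\mathcal F$, and take a general $t\in\Q$. For $p>p_0$, neither
$e_0$ nor $e_2$ is then an eigenvector. So an invariant subspace contains $e_0$ if
and only if it contains $e_2$. Choosing $\sigma_1$ in the symmetric way, we get
the same for $e_0$ and $e_1$. This proves irreducibility.

Let $v$ be tangent to $\LL$ at $a_0$. We can now choose $g_1,g_2,g_3$ so that the
vectors $dg_i(v)$ form a basis. Let $j\ge1$. By Proposition \ref{prop:additive}
ii), the group $1+p^j\Z_p$ moves any point of the disc by an arbitrary multiple of
$p^jv$ modulo $p^{j+1}$. Its conjugate by $g_i$ does the same with $dg_i(v)$ in
place of $v$. By induction on $j$, the group in the statement is transitive on the
disc modulo every power of $p$.
\endproof

\section{Proof of the main theorem}\label{sec:proof}

\begin{proposition}\label{prop:top}
Every nonempty invariant open subset $W$ of $\prod_{\ell\in S}X^\circ(\Z_\ell)$ is
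dense.
\end{proposition}

\proof
We use induction on $|S|$. Let $p$ be the largest prime in $S$, and let $Y$ be the
product of the other factors. The projection of $W$ to $Y$ is open and invariant,
hence dense.

For each $x\in X^\circ(\F_p)$ choose a word as in Proposition \ref{prop:discs}.
For each $\ell<p$ in $S$, these words and the group of Proposition
\ref{prop:inside} act trivially on a common open subset of $X(\Q_\ell)$, of
measure at least $1-(4p^7+3)\varepsilon$. For $p>p_0$ this exceeds $1/2$, and so
does the measure of $X^\circ(\Z_\ell)$. So they all act trivially on a nonempty
open subset $Y^*$ of $Y$.

On the other hand, by composing them we can take any point of $X^\circ(\Z_p)$
arbitrarily close to any other. Therefore $W$ is dense in
$Y^*\times X^\circ(\Z_p)$. By invariance and Proposition \ref{prop:neron}, it is
dense in $gY^*\times X^\circ(\Z_p)$ for every $g\in G$. The union of the $gY^*$ is
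dense in $Y$, by induction.
\endproof

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Proposition \ref{prop:general}. By Propositions
\ref{prop:neron} and \ref{prop:interior}, the interior of
$Z_S\cap\prod_{p\in S}X^\circ(\Z_p)$ is nonempty and invariant. It is dense by
Proposition \ref{prop:top}, and $Z_S$ is closed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part i) holds because $X^\circ(\Z_p)$ has measure $1-O(p^{-2})$. Part ii) holds
because $X^\circ(\Z_p)=X(\Q_p)$ for $p\in\mathcal P$.

For iii), let $x\in X(\Q_p)$ reduce to $(\nu,x_2)$, where $\nu$ is a node. Since
$N_0>32$, after a translation by $\Lambda_2$ the fiber $C$ of $f$ through $x$ has
smooth reduction. The reduction of $x$ lifts to a fixed point of $\iota_1$, which
we take as origin. By hypothesis, the even number $|C(\F_p)|$ has an odd prime
factor $r$, and $r<p$. Let $n=\pm r\equiv1\bmod4$. The point $x$ lies in the
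kernel of reduction, so $x=[n]x'$ for some $x'\in C(\Q_p)$ whose reduction has
order $r$. This reduction is fixed by neither $\iota_1$ nor $\iota_2$, hence it
lies in $X^\circ$. So $x'$ is a limit of rational points, and therefore so is $x$.
\end{proof}

\begin{rem}{\rm
By Proposition \ref{prop:neron}, the group $G$ cannot reach the discs centered on
the $24$ singular curves. The last argument reaches them by a non-invertible map
which depends on $p$. To obtain weak weak approximation in full, one would have to
do this at several primes at once, and also at the primes excluded in Corollary
\ref{cor} iii). We have not proved this.}
\end{rem}

\begin{thebibliography}{GuM}
\bibitem[BT]{BT} F. Bogomolov, Y. Tschinkel, \emph{Density of rational points on
elliptic K3 surfaces}, Asian J. Math. 4 (2000).
\bibitem[BGS]{BGS} J. Bourgain, A. Gamburd, P. Sarnak, \emph{Markoff triples and
strong approximation}, C. R. Math. Acad. Sci. Paris 354 (2016).
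\bibitem[CZ1]{CZ1} P. Corvaja, U. Zannier, \emph{Greatest common divisors of
$u-1$, $v-1$ in positive characteristic and rational points on curves over finite
fields}, J. Eur. Math. Soc. 15 (2013).
\bibitem[CZ2]{CZ2} P. Corvaja, U. Zannier, \emph{On the Hilbert property and the
fundamental group of algebraic varieties}, Math. Z. 286 (2017).
\bibitem[De]{De} J. L. Demeio, \emph{Elliptic fibrations and the Hilbert
property}, Int. Math. Res. Not. (2021).
\bibitem[GS]{GS} A. Garbagnati, C. Salgado, \emph{Linear systems on rational
elliptic surfaces and elliptic fibrations on K3 surfaces}, J. Pure Appl. Algebra
223 (2019).
\bibitem[GuM]{GuM} R. Gupta, M. R. Murty, \emph{Primitive points on elliptic
curves}, Compositio Math. 58 (1986).
\bibitem[GM]{GM} D. Gvirtz-Chen, G. Mezzedimi, \emph{A Hilbert irreducibility
theorem for Enriques surfaces}, Trans. Amer. Math. Soc. 376 (2023).
\bibitem[HK]{HK} D. R. Heath-Brown, S. Konyagin, \emph{New bounds for Gauss sums
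derived from $k$th powers, and for Heilbronn's exponential sum}, Q. J. Math. 51
(2000).
\bibitem[Le]{Le} H. W. Lenstra, \emph{Factoring integers with elliptic curves},
Ann. of Math. 126 (1987).
\bibitem[MP]{MP} C. Meiri, D. Puder, \emph{The Markoff group of transformations in
prime and composite moduli}, Duke Math. J. 167 (2018).
\bibitem[Mo]{Mo} B. Moishezon, \emph{Complex surfaces and connected sums of
complex projective planes}, Lecture Notes in Math. 603, Springer, 1977.
\bibitem[Pa]{Pa} R. Pannekoek, \emph{On $p$-adic density of rational points on K3
surfaces}, preprint, 2013.
\bibitem[Sa]{Sa} C. Salgado, \emph{On the rank of the fibers of rational elliptic
surfaces}, Algebra Number Theory 6 (2012).
\bibitem[Sch]{Sch} C. Schoen, \emph{On fiber products of rational elliptic
surfaces with section}, Math. Z. 197 (1988).
\bibitem[Se]{Se} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett,
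1992.
\bibitem[SD]{SD} P. Swinnerton-Dyer, \emph{Density of rational points on certain
surfaces}, Algebra Number Theory 7 (2013).
\end{thebibliography}
\end{document}
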